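# Exactly when nonatomic resource selection games have strong equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong equilibria of nonatomic resource selection games are known to exist when players differ in the congestion they cause, and when they differ in how they evaluate congestion. When they differ in both ways, existence can fail. We prove that one obstruction accounts for every failure: a cyclic exchange that lowers all loads but that its participants individually resist. This gives a necessary and sufficient condition for a strong equilibrium to exist for all populations and all continuous nondecreasing resource costs. We also characterize when all Nash equilibria are strong and when equilibrium costs are unique. Loads may be nonlinear and nonseparable, and no fixed-point theorem is used.

## 1. Previous results and contribution

In a nonatomic resource selection game, each of a continuum of players picks one resource from a personal list. The best previous results known to us are the following.

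* **Common costs, anonymous congestion.** Gonczarowski and Tennenholtz [6, Theorems 3.1–3.3] show that all Nash equilibria are strong and have the same resource costs, and that one exists if costs are continuous.
* **Common costs, identity-dependent congestion.** Their most general results [6, Theorems 4.1–4.3] concern costs $f_j(\sum_i f^i_j(x_{ij}))$, paid alike by all users of resource $j$. A strong equilibrium exists under continuity, and all strong equilibria have the same costs. The detailed proofs are deferred there to a full version.
* **Player-specific costs, anonymous congestion.** For continuous strictly increasing costs, Milchtaich [8, 9] shows that equilibrium costs are unique and that all equilibria are strong. His results also cover certain networks, which we do not treat.
* **Both kinds of heterogeneity.** Dupont, Petit and Séguret [4] consider a player-specific constant plus an identity-dependent congestion term. They obtain existence and uniqueness of *Nash* equilibrium under monotonicity and no-tie assumptions.

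The two existence theorems for strong equilibria cannot simply be merged.

**Example.** There are two resources and two types of mass 1. Type $i$ has weight 3 on resource $i$ and weight 1 on the other resource. A player pays the total weight on her resource, plus a fee of 1 if it is not resource $i$.

If some type-1 players use resource 2 in equilibrium, the loads satisfy $\ell_2+1\le \ell_1$. Then all of type 2 uses resource 2, so $\ell_2\ge3\ge\ell_1$, a contradiction. By symmetry, the only equilibrium has type $i$ on resource $i$, and everyone pays 3. If the types swap, everyone pays 2.

Our contributions are as follows.

* Theorem 1 gives necessary and sufficient conditions for each of the three main conclusions of [6], in a model with both kinds of heterogeneity. The known existence theorems are the two cases in which our condition holds trivially.
* Theorem 2 identifies the resource costs of strong equilibria as the least Nash equilibrium costs.
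* Theorem 3 gives an exact criterion for linear loads and additive tastes when strategy sets are fixed.
* Theorem 4 extends existence, for linear loads, to a continuum of types.
* Corollary 5 extends the existence and uniqueness theorems of [6] to arbitrary continuous monotone identity-dependent costs, with a closed formula for every resource cost.

We borrow several ideas. Lowering resource levels for as long as possible is the piston picture of [6]. Lemma 2 adapts the lattice argument of Shapley and Shubik [10] and Demange and Gale [3]. Lemma 4 is a nonlinear form of cycle cancelling for generalized flows [1]. Lemma 7, the main step, is an analogue of the perturbation lemma of Alkan, Demange and Gale [2].

## 2. Model and results

Vector inequalities are coordinatewise. We write $q\ll p$ if all coordinates are strictly smaller, and $p\wedge q$ for the coordinatewise minimum.

### Games

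An **environment** consists of:

* finite sets $I$ of types and $J$ of resources, and a nonempty menu $R_i\subseteq J$ for each type;
* for each resource, a *load function* $L_j:\mathbb R_+^{\{i:j\in R_i\}}\to\mathbb R$, continuous and strictly increasing in every coordinate;
* for each $i$ and $j\in R_i$, a *taste function* $g_{ij}$, an increasing bijection of $\mathbb R$.

A **game** in the environment specifies masses $\mu_i\ge0$, nonempty strategy sets $S_i\subseteq R_i$, vectors $b_j\ge 0$ of fixed background users, and nondecreasing functions $f_j:\mathbb R\to\mathbb R$. It is *continuous* if all $f_j$ are continuous, and *regular* if they are also strictly increasing.

A *profile* is a matrix $x\ge0$ with row sums $\mu_i$ and with $x_{ij}=0$ for $j\notin S_i$. The *load* and *level* of resource $j$ are
$$\ell_j(x)=L_j(b_j+x_{\cdot j}),\qquad h_j(x)=f_j(\ell_j(x)).$$
A type-$i$ player on $j$ pays $g_{ij}(h_j(x))$.

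For $p\in\mathbb R^J$, let $u_i(p)=\min_{j\in S_i}g_{ij}(p_j)$, and let $B_i(p)$ be the set of minimizers. Let $X(p)$ be the nonempty set of profiles in which $x_{ij}>0$ implies $j\in B_i(p)$. The set $\{(p,x):x\in X(p)\}$ is closed.

A profile $x$ is a *Nash equilibrium* if $x\in X(h(x))$. As in [6], a profile $y\ne x$ *blocks* it if
$$g_{ij}(h_j(y))<u_i(h(x))\quad\text{whenever }y_{ij}>x_{ij}.$$
An equilibrium is *strong* if nothing blocks it. It is *super-strong* if no $y$ satisfies the weak forms of these inequalities together with $g_{ij}(h_j(y))<u_i(h(x))$ for some pair with $y_{ij}>0$.

We say $y$ *dominates* $x$ if $\ell(y)\le\ell(x)$ and $\ell(y)\ne\ell(x)$. An undominated profile is *efficient*. These two notions concern loads, not payoffs.

### Cycles

A *cycle* $C=(j_1,i_1,\dots,j_m,i_m)$ has $m\ge2$ distinct resources and distinct types, with $j_t,j_{t+1}\in R_{i_t}$. Indices are modulo $m$. Think of type $i_t$ as moving from $j_t$ to $j_{t+1}$.

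The cycle is **relieving** if such a move can lower all its loads. That is, there are numbers $a_t>0$ and vectors $\beta_t\ge0$ with
$$L_{j_t}(\beta_t+a_{t-1}e_{i_{t-1}})<L_{j_t}(\beta_t+a_te_{i_t})\quad\text{for all }t,$$
where $e_i$ is a unit vector.

Put $\varphi_t=g_{i_tj_{t+1}}^{-1}\circ g_{i_tj_t}$, so that type $i_t$ is indifferent between $j_t$ at level $s$ and $j_{t+1}$ at level $\varphi_t(s)$. The **return map** of $C$ is
$$\Phi_C=\varphi_m\circ\dots\circ\varphi_1 .$$
We have $\Phi_C(s)<s$ for some $s$ exactly when there are levels at which every $i_t$ strictly prefers $j_t$ to $j_{t+1}$.

Whether $C$ is relieving depends only on the load functions, and $\Phi_C$ depends only on the tastes.

### Main theorems

**Theorem 1.** Fix an environment.

**(a)** Every continuous game has a strong equilibrium if and only if

> **(E)** $\Phi_C(s)\ge s$ for every relieving cycle $C$ and every $s$.

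If (E) fails, some regular game has a unique Nash equilibrium, and another profile makes every player strictly better off.

**(b)** In every game all Nash equilibria are strong if and only if

> **(N)** $\Phi_C(s)>s$ for every relieving cycle $C$ and every $s$.

**(c)** In every game all Nash equilibria have the same levels if and only if

> **(U)** no relieving cycle $C$ has points $r<s$ with $\Phi_C(r)\ge r$ and $\Phi_C(s)\le s$.

The counterexamples in (b) and (c) can also be taken regular.

To apply the sufficiency statements to a single game, take $R_i=S_i$.

With anonymous congestion, $L_j(v)=\sum_i v_i$, no cycle is relieving, so all three conditions hold. With common costs, $g_{ij}=\mathrm{id}$, every $\Phi_C$ is the identity. Then (E) holds, while (N) and (U) fail as soon as some cycle is relieving. This explains the contrast between Sections 3 and 4 of [6].

For a given game, define
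$$F=\{p\in\mathbb R^J:\ h(x)\le p\text{ for some }x\in X(p)\}.$$
This set contains the level vector of every Nash equilibrium.

**Theorem 2.**

**(a)** In every game, the level vector of any strong equilibrium is the least element of $F$. Hence it is unique, and every player weakly prefers a strong equilibrium to every Nash equilibrium. This needs only that $h_j$ is a nondecreasing function of $x_{\cdot j}$.

**(b)** Assume (E). Let $x$ be a Nash equilibrium such that each $f_j$ takes the value $h_j(x)$ at only one point. The following are equivalent: $x$ is strong; $h(x)=\min F$; $x$ is efficient; $x$ is super-strong.

### Linear loads and additive tastes

Suppose $L_j(v)=\sum_iw_{ij}v_i$ with $w_{ij}>0$, and $g_{ij}(s)=s+d_{ij}$. For a matrix $c$, write
$$\Delta_c(C)=\sum_t(c_{i_tj_{t+1}}-c_{i_tj_t}).$$
Then $\Phi_C(s)=s-\Delta_d(C)$. The cycle is relieving exactly when $\Delta_{\log w}(C)<0$, and one may take $\beta_t=0$. Reversing a cycle changes both signs, so (E) becomes
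$$\Delta_d(C)\,\Delta_{\log w}(C)\ge0\quad\text{for every cycle }C.$$

The earlier existence theorems lie in the subspaces $\Delta_d\equiv0$ and $\Delta_{\log w}\equiv0$. In contrast, (E) holds on a parameter set with nonempty interior. It covers, for instance, processor-sharing costs $w_{ij}\psi_j(\ell_j)$ with $\psi_j>0$, since taking logarithms gives $d=\log w$.

In this setting we also have an exact criterion when strategy sets cannot be restricted. For a matrix $x\ge0$ supported on the menus, let $\Pi(x)$ be the transportation polytope of all such matrices with the same row and column sums.

**Theorem 3.** With linear loads and additive tastes, every continuous game with $S_i=R_i$ for all $i$ has a strong equilibrium if and only if $\langle d,\cdot\rangle$ and $\langle\log w,\cdot\rangle$ have a common minimizer on every $\Pi(x)$.

For example, this holds if all menus equal $J$ and both $d$ and $\log w$ are Monge matrices, because the northwest-corner solution minimizes both [7].

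## 3. Basic lemmas

**Lemma 1.** A profile that blocks an equilibrium dominates it. Hence efficient equilibria are strong.

*Proof.* Let $y$ block $x$. If $y_{ij}>x_{ij}$ for some $i$, then
$$g_{ij}(h_j(y))<u_i(h(x))\le g_{ij}(h_j(x)),$$
so $\ell_j(y)<\ell_j(x)$. At least one resource is of this kind. Every other resource has $y_{\cdot j}\le x_{\cdot j}$. ∎

**Lemma 2 (splicing).** Let $x\in X(p)$, $y\in X(q)$ and $A=\{j:q_j<p_j\}$. There is $z\in X(p\wedge q)$ such that:

* $z_{\cdot j}\le y_{\cdot j}$ for $j\in A$, and $z_{\cdot j}\le x_{\cdot j}$ for $j\notin A$;
* if $z_{ij}>x_{ij}$, then $j\in A$ and $g_{ij}(q_j)<u_i(p)$.

*Proof.* Let the types with $u_i(q)<u_i(p)$ play as in $y$, and the others as in $x$. If a type of the first kind uses $j$, then
$$g_{ij}(q_j)=u_i(q)<u_i(p)\le g_{ij}(p_j),$$
so $j\in A$. If a type of the second kind uses $j$, then
$$g_{ij}(p_j)=u_i(p)\le u_i(q)\le g_{ij}(q_j),$$
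so $j\notin A$. Since $u_i(p\wedge q)=\min\{u_i(p),u_i(q)\}$, all claims follow. ∎

*Proof of Theorem 2(a).* Let $x$ be strong and put $p=h(x)\in F$. Let $y\in X(q)$ with $h(y)\le q$, and suppose $A=\{j:q_j<p_j\}$ is nonempty. The profile $z$ of Lemma 2 has $h_j(z)\le q_j<h_j(x)$ for $j\in A$. Thus $z\ne x$, and $z$ blocks $x$ by the second item of the lemma. So $A$ is empty and $p\le q$. ∎

**Lemma 3 (limits).** Fix masses, strategy sets and tastes. Suppose level maps $h^n$ converge uniformly on profiles to a continuous map $h$. If $x^n$ is a strong equilibrium for $h^n$ and $x^n\to x$, then $x$ is a strong equilibrium for $h$.

*Proof.* Since $h^n(x^n)\to h(x)$, the limit is a Nash equilibrium. Suppose $y$ blocks it. By continuity, so does $x+\theta(y-x)$ for some $\theta\in(0,1)$.

Put $y^n=x^n+\theta(y-x)$. Wherever $y_{ij}<x_{ij}$, its entry has a positive limit, so $y^n$ is a profile for large $n$. The finitely many strict blocking inequalities persist, so $y^n$ blocks $x^n$ for large $n$. This is a contradiction. ∎

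## 4. Domination comes from relieving cycles

For profiles $x,y$, let $\Gamma(x,y)$ be the digraph on $I\sqcup J$ with an arc $j\to i$ if $y_{ij}<x_{ij}$, and an arc $i\to j$ if $y_{ij}>x_{ij}$.

A cycle is *available at $x$* if $x_{i_tj_t}>0$ and $j_{t+1}\in S_{i_t}$ for all $t$. A directed cycle of $\Gamma(x,y)$ is available at $x$, and its reverse is available at $y$.

If $C$ is available at $x\in X(p)$, then $\varphi_t(p_{j_t})\le p_{j_{t+1}}$ for every $t$. Composing these inequalities gives
$$\Phi_C(p_{j_1})\le p_{j_1},\ \text{ with equality only if } j_{t+1}\in B_{i_t}(p)\text{ for all }t.\tag{1}$$

**Lemma 4.** If $y$ dominates $x$, then some $z$ dominates $x$ and has the following property: every arc of $\Gamma(x,z)$ lies on a relieving directed cycle of $\Gamma(x,y)$. In particular, $\Gamma(x,y)$ contains such a cycle.

*Proof.* Consider the profiles $v$ that have $\ell(v)\le\ell(y)$ and every entry $v_{ij}$ between $x_{ij}$ and $y_{ij}$. They form a nonempty compact set. Choose one minimizing $\|v-x\|_1$. It dominates $x$, and $\Gamma(x,v)\subseteq\Gamma(x,y)$.

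*Step 1: every directed cycle $C$ of $\Gamma(x,v)$ is relieving.* For small positive $a_1,\dots,a_m$, obtain $v^a$ from $v$ by moving mass $a_t$ of type $i_t$ back from $j_{t+1}$ to $j_t$. This profile is still between $x$ and $y$, and is closer to $x$. Its load on $j_t$ is continuous, strictly increasing in $a_t$ and strictly decreasing in $a_{t-1}$.

Given a small $a_m>0$, the intermediate value theorem successively gives $a_1,\dots,a_{m-1}>0$ that leave the loads of $j_1,\dots,j_{m-1}$ unchanged. These numbers tend to 0 with $a_m$. By the minimality of $v$, the load of $j_m$ must have strictly increased.

Now increase $a_{m-1},a_{m-2},\dots,a_1$ in turn, each by so little that the strict increases already obtained persist. At the end, $\ell_{j_t}(v^a)>\ell_{j_t}(v)$ for all $t$. Thus $C$ is relieving, with
$$\beta_t=b_{j_t}+v_{\cdot j_t}-a_{t-1}e_{i_{t-1}}\ge0.$$

*Step 2: discard arcs that are not on cycles.* Write the change from $x$ to $v$ as a collection of transfers, splitting each type's departures proportionally among its destinations. A positive mass of type $i$ is then transferred from $j$ to $k$ exactly when $j\to i\to k$ in $\Gamma(x,v)$.

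Pick $j_0$ with $\ell_{j_0}(v)<\ell_{j_0}(x)$. Let $K$ be a strongly connected component of $\Gamma(x,v)$ that is reachable from $j_0$ and has no outgoing arc. It contains a resource, because a type with an incoming arc also has an outgoing arc.

Obtain $z$ from $x$ by performing only the transfers that start in $K$. They also end in $K$. So $z_{\cdot j}=x_{\cdot j}$ for $j\notin K$, and $z_{\cdot j}\le v_{\cdot j}$ for $j\in K$. Hence $\ell(z)\le\ell(x)$.

If $j_0\in K$, this inequality is strict at $j_0$. Otherwise there are arcs $j\to i\to k$ with $j\notin K$ and $k\in K$. That transfer was omitted, so $\ell_k(z)<\ell_k(v)\le\ell_k(x)$. Thus $z$ dominates $x$.

Every arc of $\Gamma(x,z)$ is an arc of $\Gamma(x,v)$ inside $K$. It therefore lies on a directed cycle of $\Gamma(x,v)$, which is relieving by Step 1. ∎

The existence proof uses (E) only through the following property of a game. The property does not involve the functions $f_j$.

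> **(P)** For every choice of masses and every $p$, each dominated profile in $X(p)$ is dominated by a profile in $X(p)$.

**Lemma 5.** Under (E), every game has property (P).

*Proof.* Let $x\in X(p)$ be dominated, and take $z$ from Lemma 4. If $z_{ij}>x_{ij}$, the arc $i\to j$ lies on a relieving cycle available at $x$. Condition (E) forces equality in (1), so $j\in B_i(p)$. Hence $z\in X(p)$. ∎

## 5. Existence

For $x\in X(p)$, call $D\subseteq J$ *closed for $(x,p)$* if every type with $B_i(p)\cap D\ne\emptyset$ has all its mass in $D$.

**Lemma 6.** Let $c\in\mathbb R^J$. Suppose some $x\in X(p)$ has $\ell(x)\le c$ and $\ell(x)\ne c$. Then such an $x$ can be chosen so that its nonempty *slack set* $D=\{j:\ell_j(x)<c_j\}$ is closed for $(x,p)$.

*Proof.* Choose $x$ with the largest slack set. Suppose $j\in B_i(p)\cap D$ and $x_{ik}>0$ for some $k\notin D$. Moving a little of type $i$ from $k$ to $j$ keeps the profile in $X(p)$ and enlarges the slack set to $D\cup\{k\}$. This is impossible. ∎

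We want to lower the levels on a slack set. The difficulty is that an arbitrarily small change of levels can break ties and force a large mass of players to move. The next lemma shows that this can be arranged without raising any load.

**Lemma 7 (descent).** Assume (P). Let $x\in X(p)$, let $D\neq\emptyset$ be closed for $(x,p)$, and let $\delta>0$. Then there are $q\ne p$ and $z\in X(q)$ with
$$p-\delta\mathbf 1_D\le q\le p,\qquad \ell(z)\le\ell(x).$$

*Proof.* We use induction on $|D|$, over all games. Assume the statement for all smaller nonempty sets.

*Step 1: reduction to $D=J$.* Let $I_D=\{i:B_i(p)\cap D\ne\emptyset\}$. In $x$, these types use only $D$, and no other type uses $D$. Form the subgame with resources $D$, types $I_D$ and strategy sets $S_i\cap D$, absorbing the background users into the load functions.

The subgame has property (P). Indeed, take any masses and any level vector for it. Give the other types mass zero and the other resources very high levels. The best-response profiles of the full game are then exactly those of the subgame, and (P) for the full game applies.

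Decrease $\delta$ so that lowering levels in $D$ by at most $\delta$ does not change $B_i$ for any $i\notin I_D$. A solution for the subgame then extends to the full game, using $p$ outside $D$ and $x$ outside $I_D$. The types in $I_D$ still best-respond, because their minimum cost in $D$ has not risen and their costs outside $D$ are unchanged.

So assume $D=J$, and put $c=\ell(x)$. Suppose the lemma fails, that is,
$$p-\delta\mathbf 1\le q\le p,\quad z\in X(q),\quad \ell(z)\le c\quad\Longrightarrow\quad q=p.\tag{2}$$

*Step 2: allow one resource to overflow.* Fix $k\in J$. Call $z\in X(q)$ a *witness* for $q$ if $\ell_j(z)\le c_j$ for all $j\ne k$. For $0<\eta<\delta$, let
$$Q_\eta=\{q:\ p-\delta\mathbf 1\le q\le p,\ \ q_k=p_k-\eta,\ \ q\text{ has a witness}\}.$$
This set is compact. It contains $q=p-\eta e_k$: move entirely to $k$ every type with $k\in B_i(q)$, and leave the others as in $x$. Choose $q^\eta\in Q_\eta$ with the least coordinate sum.

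We claim that $q^\eta\to p$ as $\eta\to0$. Any limit point $q^0$ satisfies $p-\delta\mathbf 1\le q^0\le p$ and $q^0_k=p_k$, and has a witness $z^0$ by compactness. Apply Lemma 2 to $x\in X(p)$ and $z^0\in X(q^0)$. Since $k\notin A$, it gives a profile in $X(q^0)$ with all loads at most $c$. By (2), $q^0=p$.

We can therefore fix $\eta$ such that $q:=q^\eta\gg p-\delta\mathbf 1$.

*Step 3: the overflow creates slack elsewhere.* Let $\lambda$ be the minimum of $\ell_k$ over the witnesses for $q$. By (2), $\lambda>c_k$. Let $c'$ be $c$ with its $k$th coordinate replaced by $\lambda$.

Some $z\in X(q)$ has $\ell(z)\le c'$ and $\ell(z)\ne c'$. To see this, take a witness attaining $\lambda$. If its load vector is not $c'$, it qualifies. If its load vector is $c'$, then $x$ dominates it, and (P) supplies the required profile.

By Lemma 6, we may assume that the slack set $D'$ of $z$ relative to $c'$ is closed for $(z,q)$. Since $z$ is a witness, the definition of $\lambda$ gives $k\notin D'$. So $0<|D'|<|J|$.

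Apply the induction hypothesis to $(z,q,D')$ with $\delta'=\min_j(q_j-p_j+\delta)>0$. It yields $q'\le q$ with $q'\ne q$, $q'_k=q_k$ and $q'\ge p-\delta\mathbf 1$, together with a witness for $q'$. So $q'\in Q_\eta$ has a smaller coordinate sum than $q$, a contradiction. ∎

**Lemma 8.** Assume (P), and suppose $F$ has a least element $p$. Let $c$ satisfy $f_j(c_j)=p_j$ and $f_j(s)<p_j$ for all $j$ and all $s<c_j$. Then every $x\in X(p)$ with $\ell(x)\le c$ has $\ell(x)=c$ and is an efficient Nash equilibrium.

*Proof.* Suppose $\ell(x)\ne c$. Lemma 6 gives $y\in X(p)$ with $\ell(y)\le c$ and a nonempty closed slack set $D$. Choose $\delta>0$ with $h(y)\le p-\delta\mathbf 1_D$. Lemma 7 gives $q\ne p$ and $z\in X(q)$ with
$$h(z)\le h(y)\le p-\delta\mathbf 1_D\le q\le p.$$
So $q\in F$, a contradiction. Hence $\ell(x)=c$ and $h(x)=p$, and $x$ is a Nash equilibrium.

If $x$ were dominated, (P) would give $x'\in X(p)$ with $\ell(x')\le c$ and $\ell(x')\ne c$. We have just excluded this. ∎

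**Proposition 9.** A regular game with property (P) has an efficient Nash equilibrium. A continuous game with property (P) has a strong equilibrium.

*Proof.* Let the game be regular. The set $F$ is closed and bounded below. It contains the vector $\bar p$ given by $\bar p_j=\max_xh_j(x)$. By Lemma 2, it is closed under $\wedge$. Hence a point $p\in F$ of least coordinate sum exists and is the least element of $F$.

Take $x\in X(p)$ with $h(x)\le p$. Since $h_j(x)\le p_j\le\bar p_j$, there is $c_j$ with $f_j(c_j)=p_j$. Strict monotonicity gives $\ell(x)\le c$, and Lemma 8 applies.

For a continuous game, replace $f_j(s)$ by $f_j(s)+s/n$. The resulting games are regular and retain (P), so they have strong equilibria by Lemma 1. By Lemma 3, a limit point of these is a strong equilibrium of the original game. ∎

*Proof of Theorem 2(b).* If $x$ is strong, then $h(x)=\min F$ by part (a). If $h(x)=\min F$, then $x$ is efficient by Lemmas 5 and 8, with $c=\ell(x)$.

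Suppose $x$ is efficient and $y$ violates the super-strong condition. A resource $j$ with $y_{ij}>x_{ij}$ for some $i$ has $h_j(y)\le h_j(x)$. By the assumption on $f_j$, it has $\ell_j(y)\le\ell_j(x)$. The other resources have $y_{\cdot j}\le x_{\cdot j}$. The resource of a player who strictly gains has a strictly smaller load. So $y$ dominates $x$, a contradiction.

Finally, super-strong equilibria are strong by definition. ∎

## 6. Proof of Theorem 1

### Sufficiency

**(a)** Combine Lemma 5 and Proposition 9.

**(b)** If an equilibrium is blocked, Lemmas 1 and 4 give a relieving cycle available at it. Then (1) contradicts (N).

**(c)** Let $x,y$ be equilibria with levels $p\ne q$. By symmetry, assume $A=\{j:q_j<p_j\}$ is nonempty. The profile $z\in X(p\wedge q)$ of Lemma 2 dominates $x$. By Lemma 4, $\Gamma(x,z)$ contains a relieving cycle $C$.

Each resource of $C$ has an incoming arc, so it lies in $A$. Apply (1) to $C$ at $x$. Apply it also at $z$ to the reverse cycle, whose return map is $\Phi_C^{-1}$. This gives
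$$\Phi_C(p_{j_1})\le p_{j_1},\qquad \Phi_C(q_{j_1})\ge q_{j_1},\qquad q_{j_1}<p_{j_1},$$
contradicting (U).

### Necessity

Let $C$ be a relieving cycle violating the condition in question, with $a_t,\beta_t$ as in the definition. Give type $i_t$ mass $a_t$ and strategy set $\{j_t,j_{t+1}\}$. Give all other types mass zero, and put $b_{j_t}=\beta_t$. Other resources play no role, so we index levels by $t$.

Let $x$ put each $i_t$ on $j_t$, and let $y$ put each $i_t$ on $j_{t+1}$. Then $\ell(y)\ll\ell(x)$. So for any $q\ll p$ in $\mathbb R^m$, we can choose continuous strictly increasing functions $f_{j_t}$ with $h(x)=p$ and $h(y)=q$. We can also confine the range of $f_{j_t}$ to any open interval containing $[q_t,p_t]$.

Define a bijection $T$ of $\mathbb R^m$ by $(Tp)_{t+1}=\varphi_t(p_t)$. Both $T$ and $T^{-1}$ preserve $\le$ and $\ll$. By the definition of $\varphi_t$:

* $x$ is an equilibrium if $Tp\le p$;
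* $y$ is an equilibrium if $q\le Tq$;
* every player strictly prefers $y$ to $x$ if $q\ll Tp$.

**(a)** Suppose $\Phi_C(s)<s$. Put $p_1=s$ and $p_{t+1}=\varphi_t(p_t)+\varepsilon$ for $t<m$. For small $\varepsilon>0$ we have $Tp\ll p$, and hence $T^{k+1}p\ll T^kp$ for all integers $k$. Take $q=T^2p$, and confine the ranges so that the level vector $h$ of every profile satisfies
$$T^3p\ll h\ll T^{-1}p .$$
Then $x$ is an equilibrium, and everyone strictly prefers $y$.

It remains to show that $x$ is the only equilibrium. Let $z$ be an equilibrium with levels $h$. Call $t$ *away* if $z_{i_tj_{t+1}}>0$. In that case
$$h_{t+1}\le(Th)_{t+1}<p_{t+1}.$$
If all of type $i_{t+1}$ were on $j_{t+1}$, we would have $h_{t+1}\ge p_{t+1}$. So $t+1$ is away too.

Thus either $z=x$ or every index is away. In the second case $h\le Th$, so
$$h\le T^4h\ll T^3p,$$
a contradiction.

**(b)** Suppose $\Phi_C(s)\le s$. Put $p_1=s$ and $p_{t+1}=\varphi_t(p_t)$ for $t<m$, so that $Tp\le p$. Take any $q\ll Tp$. Then $x$ is an equilibrium, and $y$ blocks it.

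**(c)** Suppose $r<s$, $\Phi_C(r)\ge r$ and $\Phi_C(s)\le s$. Define $p$ from $s$ as in (b), and define $q$ from $r$ by the same recursion. Then $q\ll p$, $Tp\le p$ and $q\le Tq$. So $x$ and $y$ are equilibria with different levels. ∎

## 7. Proof of Theorem 3

We use two standard optimality criteria for transportation problems [1].

* *Negative cycles.* A profile $x$ minimizes $\langle c,\cdot\rangle$ on $\Pi(x)$ exactly when $\Delta_c(C)\ge0$ for every cycle available at $x$.
* *Complementary slackness.* A profile $x$ minimizes $\langle d,\cdot\rangle$ on $\Pi(x)$ exactly when $x\in X(p)$ for some $p$. The set of minimizers is then $\Pi(x)\cap X(p)$.

With linear loads, moving suitable small amounts along an available relieving cycle strictly lowers all loads on that cycle. Together with Lemma 4, this gives
$$x\text{ is efficient}\iff x\text{ minimizes }\langle\log w,\cdot\rangle\text{ on }\Pi(x).\tag{3}$$

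*Sufficiency.* Suppose $x\in X(p)$ is dominated by no member of $X(p)$. Apply (3) with the menus replaced by $B_i(p)$. It shows that $x$ minimizes $\langle\log w,\cdot\rangle$ on $\Pi(x)\cap X(p)$, the set of minimizers of $\langle d,\cdot\rangle$. By hypothesis, $x$ then minimizes $\langle\log w,\cdot\rangle$ on all of $\Pi(x)$, so it is efficient. This proves (P), and Proposition 9 applies.

*Necessity.* Take a polytope with no common minimizer. Among the minimizers of $\langle d,\cdot\rangle$ on it, let $x$ minimize $\langle\log w,\cdot\rangle$. Then $x\in X(p)$ for some $p$, and $x$ is dominated by (3).

For $M>0$, let $G_M$ be the game whose masses are the row sums of $x$, with no background users, and with
$$f_j(s)=p_j+M\,(s-\ell_j(x)).$$
The profile $x$ is an equilibrium of $G_M$. By Theorem 2(a), any strong equilibrium $x'$ has $\ell(x')\le\ell(x)$.

Suppose $x'$ dominates $x$. Lemma 4 gives a relieving cycle $C$ that is available at $x$ and whose reverse is available at $x'$. Each profile minimizes $\langle d,\cdot\rangle$ on its own polytope, so $\Delta_d(C)=0$. Since $\Delta_{\log w}(C)<0$, this contradicts the choice of $x$.

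Hence all strong equilibria of $G_M$ lie in the compact set
$$Z=\{x'\in X(p):\ell(x')=\ell(x)\},$$
which does not depend on $M$. Let $Z_M\subseteq Z$ be the set of these equilibria. It is closed by Lemma 3. It shrinks as $M$ grows, because a blocking profile lowers the load of every resource that players enter, so it still blocks for larger $M$.

Every member of $Z$ is dominated, so it has an available relieving cycle. A small move along that cycle, lowering all its loads, blocks the profile once $M$ is large. Thus $\bigcap_MZ_M=\emptyset$. By compactness, some $Z_M$ is empty. ∎

## 8. A continuum of types

Let $(\Omega,\mu)$ be an atomless probability space of players. Player $\omega$ has a nonempty strategy set $S(\omega)\subseteq J$, weights $w_j(\omega)>0$, and increasing bijections $g_j(\omega,\cdot)$ of $\mathbb R$. These data are measurable in $\omega$, and each $w_j$ is integrable.

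A profile is a measurable selection $\sigma(\omega)\in S(\omega)$, with loads $\ell_j(\sigma)=\int_{\{\sigma=j\}}w_j\,d\mu$. It is a Nash equilibrium if almost every player best-responds. It is strong if, in addition, no set of players of positive measure can change resources so that all of them strictly gain.

**Theorem 4.** Suppose every finite set of players, viewed as the types of an environment with linear loads, satisfies (E). Then a strong equilibrium exists for all continuous nondecreasing $f_j$.

*Proof.* *Approximation.* The data $\theta(\omega)=(S,w,g)(\omega)$ form a random element, with law $\nu$, of the Polish space
$$\Theta=(2^J\setminus\{\emptyset\})\times(0,\infty)^J\times C(\mathbb R)^J,$$
where $C(\mathbb R)$ has the topology of locally uniform convergence. Sample players independently. Almost surely, the empirical laws $\nu_n$ converge weakly to $\nu$, and $\int w_j\,d\nu_n\to\int w_j\,d\nu$ for each $j$. Fix such a sample. Each $w_j$ is then uniformly integrable along $(\nu_n)$.

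Consider the regular game whose types are the atoms of $\nu_n$, with functions $f_j(s)+s/n$. By Lemma 5 and Proposition 9, it has an efficient equilibrium. View this as a measure $\pi_n$ on $\Theta\times J$ with first marginal $\nu_n$.

By Prokhorov's theorem, pass to a subsequence with $\pi_n\to\pi$ weakly. The first marginal of $\pi$ is $\nu$. By uniform integrability, the loads converge to $c_j=\int_{\Theta\times\{j\}}w_j\,d\pi$. So the levels converge to $p_j=f_j(c_j)$.

Every point of $\operatorname{supp}\pi$ is a limit of points of $\operatorname{supp}\pi_n$. This gives two facts.

1. If $(\theta,j)\in\operatorname{supp}\pi$, then $j$ is a best response of $\theta$ to $p$.
2. Suppose $j_1,\dots,j_m$ are distinct, and $(\theta_t,j_t)\in\operatorname{supp}\pi$ and $j_{t+1}\in S(\theta_t)$ for all $t$. Then $\prod_t w_{j_{t+1}}(\theta_t)/w_{j_t}(\theta_t)\ge1$.

The second fact holds for each $\pi_n$ because otherwise a small cyclic move would lower all $m$ loads.

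*Purification.* We use the theorem of Dvoretzky, Wald and Wolfowitz [5]. Given measurable $\kappa_j\ge0$ with $\sum_j\kappa_j=1$, and finitely many integrable functions $\psi$, there is a measurable $\sigma:\Omega\to J$ such that
$$\int_{\{\sigma=j\}}\psi\,d\mu=\int\kappa_j\psi\,d\mu\quad\text{for all }j\text{ and }\psi.$$
Apply it to $\kappa_j(\omega)=\pi(j\mid\theta(\omega))$, the weights $w_j$, and the indicators of the sets $\{\omega:(\theta(\omega),j)\notin\operatorname{supp}\pi\}$.

After a change on a null set, $\sigma$ is a profile with loads $c$ and with $(\theta(\omega),\sigma(\omega))\in\operatorname{supp}\pi$ almost everywhere. By fact 1, it is a Nash equilibrium.

*Strength.* Suppose a profitable deviation leads to a profile $\tau$. As in Lemma 1, $\tau$ dominates $\sigma$.

Regard each set $\Omega_{jk}=\{\sigma=j,\ \tau=k\}$ of positive measure as a single type of unit mass. Give it menu $\{j,k\}$ and weights $\int_{\Omega_{jk}}w_j\,d\mu$ and $\int_{\Omega_{jk}}w_k\,d\mu$. Then $\sigma$ and $\tau$ become profiles of a finite game, with unchanged loads. Lemma 4 gives distinct $j_1,\dots,j_m$ with $\prod_t\rho_t<1$, where
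$$\rho_t=\int_{\Omega_{j_tj_{t+1}}}w_{j_{t+1}}\,d\mu\Big/\int_{\Omega_{j_tj_{t+1}}}w_{j_t}\,d\mu .$$
In $\Omega_{j_tj_{t+1}}$, the players with $w_{j_{t+1}}/w_{j_t}\le\rho_t$ have positive measure. For each $t$, choose one with $(\theta(\omega),j_t)\in\operatorname{supp}\pi$. These players contradict fact 2. ∎

## 9. Common costs

**Corollary 5.** Let there be finitely many types. Suppose all users of $j$ pay $h_j(x)=H_j(x_{\cdot j})$, where $H_j$ is any continuous nondecreasing function. Then a strong equilibrium exists, and in every strong equilibrium resource $j$ costs
$$\min_{D\subseteq J:\ j\in D}\ \ \min_{x\in X_D}\ \ \max_{k\in D}\ h_k(x).$$
Here $X_D$ is the set of profiles in which every type with $S_i\cap D\ne\emptyset$ has all its mass in $D$.

*Proof.* Take $g_{ij}=f_j=\mathrm{id}$, $b_j=0$ and $L_j(v)=H_j(v)+\frac1n\sum_iv_i$. Condition (E) holds, so Theorem 1(a) and Lemma 3 give a strong equilibrium $x^*$ of the original game. By Theorem 2(a), every strong equilibrium has cost vector $p=\min F$.

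For $D=\{k:p_k\le p_j\}$ we have $x^*\in X_D$. So the formula is at most $p_j$.

Conversely, let $j\in D$ and $x\in X_D$. Let $q$ equal $\max_{k\in D}h_k(x)$ on $D$ and a sufficiently large constant elsewhere. Then $x\in X(q)$ and $h(x)\le q$. So $q\in F$, and $p_j\le q_j$. ∎

**Remark.** Continuity of the load functions cannot be dropped from Theorem 2(b). It is also needed in [6, Theorem 4.3], whose statement omits it.

Take two resources, two types of unit mass, and the common costs
$$h_1=\chi(x_{11})+\tfrac12x_{21},\qquad h_2=x_{12}+x_{22},$$
where $\chi(0)=0$ and $\chi(s)=0.9+0.1s$ for $s>0$. With type $i$ on resource $i$, both costs are 1.

Suppose fractions $y_1,y_2$ of the two types switch, not both zero. Blocking requires $y_2>y_1$: either $y_1=0$, or the type-1 movers need $h_2=1+y_1-y_2<1$. But then $h_1=1-0.1y_1+0.5y_2>1$, so the type-2 movers lose. The equilibrium is therefore strong. The full swap gives costs $(\tfrac12,1)$, so it is not super-strong.
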